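\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\h}{\widehat}
\newcommand{\D}{\mathrm D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\Avg}{\operatorname{Avg}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Error estimates for quasi-interpolation operators]{A short proof of the error estimates for periodic multivariate quasi-interpolation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


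\begin{abstract}
We give a short self-contained proof of the upper and lower $L_p$-error estimates of Kolomoitsev and Prestin for periodic multivariate quasi-interpolation operators, for all $1\le p\le\infty$ and under the original hypotheses. Averaging over one cell of the grid turns a quasi-interpolant into the convolution of its kernel with a step function. This reduces all the estimates to estimates for a convolution operator. The same argument removes one of the remainder terms from the lower estimate.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-interpolation operators approximate a function using its values, or its local averages, on a grid. On the torus they have the form
\begin{equation}\label{Q}
Q_j(f,\vp_j,\w\vp_j)=\frac1{|\det M|^j}\sum_k(\w\vp_j*f)(M^{-j}k)\,\vp_j(\cdot-M^{-j}k),
\end{equation}
where $M$ is a dilation matrix, $k$ runs over $\Z^d/M^j\Z^d$, $\vp_j$ is a trigonometric polynomial, and $\w\vp_j$ is a distribution. The Dirac delta gives sampling operators, and a normalized characteristic function gives Kantorovich-type operators.

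Hristov~\cite{H} estimated the $L_p$-error of trigonometric interpolation by the best one-sided approximation. More general functionals were considered in~\cite{JBU} and~\cite{KKS}. Kolomoitsev and Prestin~\cite{KP} treated~\eqref{Q} for all $1\le p\le\infty$ and arbitrary distributions $\w\vp_j$. Their main result, stated as Theorems~4.1--4.5 of~\cite{KP}, bounds the error from above by best approximations, moduli of smoothness and $K$-functionals, and from below by $K$-functionals. Its proof relies on the Marcinkiewicz--Zygmund inequality, two lemmas from~\cite{KKS}, the multivariate Jackson theorem, the Nikol'skii--Stechkin--Riesz inequality, the equivalence of total and mixed moduli of smoothness, and de Leeuw's theorem. The later papers~\cite{KL,K1,K2} develop an abstract univariate theory, in which the stability of the operator and its error on polynomials are hypotheses that are verified separately.

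Our goal is to prove all five theorems of~\cite{KP} without quoting any of these tools. We use only Fourier inversion, Plancherel's identity, and the standard inequalities and duality for $L_p$-norms. The starting point is the identity
\begin{equation}\label{key}
\Avg Q_j(f,\vp_j,\w\vp_j)=\vp_j*(\w\vp_j*f)^\flat,
\end{equation}
where $\Avg$ is the moving average over one cell of the grid and $u^\flat$ is the step function built from the samples of $u$. On the polynomials involved, $\Avg$ has a bounded inverse. Therefore \eqref{Q} can be compared with the convolution $\vp_j*\w\vp_j*f$, with no compatibility condition on $\vp_j$ and $\w\vp_j$. For the convolution, the lower estimate follows by inserting one function into the $K$-functional, and it comes out stronger than in~\cite{KP}. Everything needed about moduli of smoothness follows from a single integral formula, \eqref{diff} below.

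Several ideas are borrowed. The splitting of the error by an auxiliary polynomial and the use of one-sided approximants follow~\cite{H,KP}. Discrete operators were compared with Fourier means in~\cite{BRS}. The closest argument known to us is in~\cite[Subsection~3.2]{K2}, where certain univariate Kantorovich operators are compared with Steklov means in the manner of our Corollary~\ref{cor}. Forming a step function and then inverting the cell average is familiar in signal processing as zero-order hold with aperture correction. The inverse symbol also appears, for another purpose, in~\cite[Example~4.2]{KP}. The inequalities in Lemmas~\ref{cell} and~\ref{smooth} and inequality~\eqref{JM} are known, but we prove them in full.

Section~2 fixes the notation. Section~3 contains the comparison with the convolution. In Section~4 we deduce the five theorems, numbered as in~\cite{KP}, and the two equivalences highlighted in the introduction of that paper. The supplementary estimates for Besov spaces in~\cite[Subsection~4.3]{KP} are not considered.

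\section{Basic notation}

Let $\T^d=\R^d/\Z^d$, $\Pi=[-1/2,1/2)^d$, $e_k(x)={\rm e}^{2\pi{\rm i}(k,x)}$, and $[\beta]=\beta_1+\dots+\beta_d$ for $\beta\in\Z_+^d$. Throughout, $1\le p\le\infty$, $1/p+1/q=1$, and $L_p=L_p(\T^d)$. For $p=\infty$, the approximated functions are assumed to be continuous.

Let $M$ be a diagonal integer matrix whose diagonal entries exceed $1$ in absolute value. We usually omit the index $j\in\N$ and write
$$
A=M^j,\qquad N=|\det A|,\qquad \xi_k=A^{-1}k,\qquad X=A^{-1}\Z^d/\Z^d.
$$
The grid $X$ is a subgroup of $\T^d$ of order $N$, and the cells $z+A^{-1}\Pi$, $z\in X$, tile $\T^d$. For a function $u$ defined on $X$, let $u^\flat$ be equal to $u(z)$ on the cell $z+A^{-1}\Pi$, and put
$$
\|u\|_{p,X}:=\|u^\flat\|_p=\Big(\frac1N\sum_{z\in X}|u(z)|^p\Big)^{1/p},
$$
with the maximum for $p=\infty$.

For $\lambda>0$, let $\cT_\lambda$ be the span of $\{e_k:\xi_k\in\lambda\Pi\}$. The errors of best and best one-sided approximation are
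\begin{align*}
E_\lambda(u)&=\inf\{\|u-T\|_p:\ T\in\cT_\lambda\},\\
\w E_\lambda(u)&=\inf\{\|T-t\|_p:\ t,T\in\cT_\lambda,\ t\le u\le T\text{ everywhere}\}.
\end{align*}
In~\cite{KP} they are denoted by $E_{\lambda M^j}(u)_p$ and $\w E_{\lambda M^j}(u)_p$. For complex $u$, we understand $\w E_\lambda(u)$ as the sum of the errors for the real and imaginary parts.

Given a function $a$ on $\R^d$, we denote by $a(\D)$ the operator that multiplies the $k$-th Fourier coefficient by $a(\xi_k)$. In particular, $\D^\beta$ and $|\D|^s$ have the symbols $\xi^\beta$ and $|\xi|^s$. Suppose that $a\in C^d(\R^d)$ has compact support, and let $\cF a$ be its Fourier transform. Then $(1+|h|)^d\cF a(h)\in L_2(\R^d)$ by Plancherel's identity, so $\cF a\in L_1(\R^d)$ by the Cauchy--Schwarz inequality. Fourier inversion gives, for all $t\ge0$,
\begin{equation}\label{mult}
a(t\D)u=\int_{\R^d}u(\cdot+tA^{-1}h)\,\cF a(h)\,{\rm d}h,\qquad
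\|a(t\D)u\|_p\le\|\cF a\|_{L_1(\R^d)}\|u\|_p.
\end{equation}

Fix $v\in C^\infty(\R^d)$ equal to $1$ on $\frac12\Pi$ and to $0$ outside $\frac34\Pi$. Put $v_\lambda=v(\cdot/\lambda)$ and $V_\lambda=v_\lambda(\D)$. The operator $V_\lambda$ is bounded by~\eqref{mult}, takes values in $\cT_\lambda$, and is the identity on $\cT_{\lambda/2}$. Hence
\begin{equation}\label{VP}
E_\lambda(u)\le\|u-V_\lambda u\|_p\le CE_{\lambda/2}(u).
\end{equation}

We always assume that $\vp=\vp_j\in\cT_1$ and that $\w\vp=\w\vp_j$ is a periodic distribution. The class $B_{\w\vp,p}$ consists of those $f\in L_p$ for which
$$
g:=\w\vp*f
$$
is a bounded function; an everywhere defined representative of $g$ is fixed. If $\w\vp\in L_q$, then $B_{\w\vp,p}=L_p$, and $g$ is given at every point by the convolution integral. We set
$$
Gu=\frac1N\sum_{z\in X}u(z)\vp(\cdot-z),\qquad Qf=Gg,\qquad Pf=\vp*g.
$$
Thus $Q$ is the operator~\eqref{Q}. The Fourier coefficients of $f-Pf$ are $\psi(k)\h f(k)$, where
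$$
\psi(k)=1-\h\vp(k)\h{\w\vp}(k),\qquad k\in\Z^d.
$$

The quantities $K_{\vp_j,q}$ and $\|\w\vp_j\|_{\mathcal L_{q,j}}$ of~\cite{KP} are abbreviated to
$$
K=\sup_{\|u\|_q\le1}\|\vp*u\|_q,\qquad L=\|r\|_q,\quad\text{where}\quad r(y)=\frac1N\sum_{z\in X}|\w\vp(y+z)|.
$$
The second one is used only for $\w\vp\in L_q$. By duality, and since $\|\w\vp\|_1=\|r\|_1\le L$, we have
\begin{equation}\label{KL}
\|\vp*u\|_p\le K\|u\|_p,\qquad \|\w\vp*u\|_p\le L\|u\|_p.
\end{equation}

A sequence $\{\Gamma(k)\}_{k\in\Z^d}$, which may depend on $j$, is called a \emph{uniform multiplier} if multiplication of the Fourier coefficients by $\Gamma(k)$ is bounded on $L_p$ uniformly in $j$. Constants $C$ may depend on the fixed parameters and on the bounds in the hypotheses, but never on $f$ or $j$.

\section{Auxiliary results}

To treat distributions and functions $\w\vp$ together, we approximate on the torus and on the grid at the same time:
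$$
\cE_\lambda(g):=\inf_{T\in\cT_\lambda}\big(\|g-T\|_p+\|g-T\|_{p,X}\big).
$$
All that we need to know about sampling is contained in the following lemma.

\begin{lemma}\label{main}
Let $f\in B_{\w\vp,p}$ and $\lambda\in(0,1]$. Then
\begin{align}
\|Qf-Pf\|_p&\le CK\cE_\lambda(g),\label{QP}\\
\cE_\lambda(g)&\le C\w E_\lambda(g),\label{one}\\
\cE_\lambda(g)&\le 2LE_\lambda(f)\quad\text{if }\w\vp\in L_q,\label{two}
\end{align}
where $C$ depends only on $d$.
\end{lemma}

We first record a consequence for Kantorovich-type operators.

\begin{corollary}\label{cor}
If $\w\vp\in L_q$ and $f\in L_p$, then each of the errors $\|f-Qf\|_p$ and $\|f-Pf\|_p$ is at most $1+CKL$ times the other.
\end{corollary}

\begin{proof}
By~\eqref{QP} and~\eqref{two}, they differ by at most $CKLE_1(f)$. Both are at least $E_1(f)$, because $Qf,Pf\in\cT_1$.
\end{proof}

The proof of Lemma~\ref{main} rests on the inversion of the cell average. This yields at once both~\cite[Lemma~16]{KKS} and the upper Marcinkiewicz--Zygmund inequality.

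\begin{lemma}\label{cell}
For every function $u$ on $X$ and every $T\in\cT_1$,
$$
\|Gu\|_p\le CK\|u\|_{p,X},\qquad \|T\|_{p,X}\le C\|T\|_p,
$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
The operator $\Avg F(x)=N\int_{A^{-1}\Pi}F(x+y)\,{\rm d}y$ has the symbol
$$
b(\xi)=\prod_{i=1}^d\frac{\sin\pi\xi_i}{\pi\xi_i},
$$
which has no zeros in $(-1,1)^d$. So $v_2/b\in C_c^\infty(\R^d)$, the operator $W=(v_2/b)(\D)$ is bounded by~\eqref{mult}, and $W$ inverts $\Avg$ on $\cT_1$. Since the cell is symmetric up to a null set,
$$
\Avg Gu(x)=\sum_{z\in X}u(z)\int_{z+A^{-1}\Pi}\vp(x-y)\,{\rm d}y=\vp*u^\flat(x).
$$
This is~\eqref{key}. Hence $Gu=W(\vp*u^\flat)$, and~\eqref{KL} gives the first inequality. Next, $T=\Avg WT$ shows that $T(z)$ is the mean value of $WT$ over the cell of $z$. Therefore $\|T\|_{p,X}\le\|WT\|_p\le C\|T\|_p$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
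The exponentials $e_k$ with $\xi_k\in\Pi$ are orthonormal on $X$ with respect to the normalized counting measure, so $Ge_k=\h\vp(k)e_k$ for these $k$. Thus, for every $T\in\cT_\lambda$, we have $GT=\vp*T$ and
$$
Qf-Pf=G(g-T)-\vp*(g-T).
$$
Now~\eqref{QP} follows from Lemma~\ref{cell} and~\eqref{KL}.

In~\eqref{one} we may assume that $g$ is real. If $t\le g\le T$ with $t,T\in\cT_\lambda$, then $|g-t|\le T-t$, and Lemma~\ref{cell} gives
$$
\cE_\lambda(g)\le\|T-t\|_p+\|T-t\|_{p,X}\le C\|T-t\|_p.
$$

Finally, let $\w\vp\in L_q$ and $u\in L_p$. Write
$$
\w\vp*u(x)=\int_{\T^d}\frac1N\sum_{z\in X}\w\vp(y+z)\,u(x-y-z)\,{\rm d}y.
$$
Shifts by $z\in X$ preserve $\|\cdot\|_{p,X}$, and the function $y\mapsto\|u(\cdot-y)\|_{p,X}$ has $L_p$-norm $\|u\|_p$. By the inequalities of Minkowski and H\"older,
\begin{equation}\label{JM}
\|\w\vp*u\|_{p,X}\le\int_{\T^d}r(y)\,\|u(\cdot-y)\|_{p,X}\,{\rm d}y\le L\|u\|_p
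\end{equation}
(cf.~\cite[Lemma~17]{KKS} and, on $\R^d$, \cite{JM}). Apply~\eqref{KL} and~\eqref{JM} to $u=f-T$ with $T\in\cT_\lambda$. Since $\w\vp*T\in\cT_\lambda$, we obtain~\eqref{two}.
\end{proof}

\section{Main results}

\subsection{Estimates in terms of best approximation}

For any $T\in\cT_1$, we have $f-Pf=(f-T)+(T-PT)-P(f-T)$. So~\eqref{KL} and~\eqref{QP} give
\begin{equation}\label{up}
\|f-Qf\|_p\le\|f-T\|_p+\|T-PT\|_p+K\|\w\vp*(f-T)\|_p+CK\cE_1(g).
\end{equation}

\begin{theorem}\label{t1}
Let $0<\delta\le\rho\le1$, and suppose that $\psi(k)=0$ whenever $\xi_k\in\rho\Pi$. Let $f\in B_{\w\vp,p}$, and let $T\in\cT_\rho$ satisfy $\|f-T\|_p\le c(d,p,\delta)E_\delta(f)$. Then
$$
\|f-Qf\|_p\le C\Big(E_\delta(f)+K\big(\w E_1(g)+\|\w\vp*(f-T)\|_p\big)\Big).
$$
If $\w\vp\in L_q$, then $\|f-Qf\|_p\le C(1+KL)E_\delta(f)$ for all $f\in L_p$.
\end{theorem}

\begin{proof}
Here $PT=T$, so the first estimate follows from~\eqref{up} and~\eqref{one}. For the second, take a best approximant $T\in\cT_\delta$ in~\eqref{up} and use~\eqref{KL} and~\eqref{two}.
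\end{proof}

\subsection{Estimates in terms of moduli of smoothness and $K$-functionals}

Let $\Delta_y^sf=\sum_{\nu=0}^s(-1)^\nu\binom s\nu f(\cdot+\nu y)$. We use
\begin{align*}
\Omega_s(f)&=\sup_{|h|<1}\|\Delta^s_{A^{-1}h}f\|_p,&& s\in\N,\\
\cK_s(f)&=\inf_u\big(\|f-u\|_p+\||\D|^su\|_p\big),&& s>0,
\end{align*}
which are $\Omega_s(f,M^{-j})_p$ and $\cK_s^\Delta(f,M^{-j})_p$ in the notation of~\cite{KP}. The next lemma gives inequalities of Jackson and Nikol'skii--Stechkin type (cf.~\cite{Nik,KT}). Integrating differences against a kernel is the classical way to prove Jackson's theorem~\cite[Ch.~5]{Nik}. With another kernel, it gives the mixed derivatives directly. Part~(b) is a standard dyadic argument.

\begin{lemma}\label{smooth}
Let $f\in L_p$, and let $\lambda>0$ be fixed.

{\rm(a)} If $s\in\N$ and $[\beta]=s$, then $E_\lambda(f)+\|\D^\beta V_1f\|_p\le C\Omega_s(f)$.

{\rm(b)} If $s>0$, then $E_\lambda(f)+\||\D|^sV_1f\|_p\le C\cK_s(f)$.
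\end{lemma}

\begin{proof}
(a) For $h\in\R^d$, let $n=\lfloor|h|\rfloor+1$, and let $\tau$ be the shift by $A^{-1}h/n$. From $I-\tau^n=(I+\dots+\tau^{n-1})(I-\tau)$ we get $\|\Delta^s_{A^{-1}h}f\|_p\le(1+|h|)^s\Omega_s(f)$. For $a\in C_c^\infty(\R^d)$, formula~\eqref{mult} gives
\begin{equation}\label{diff}
F_a:=\sum_{\nu=0}^s(-1)^\nu\binom s\nu a(\nu\D)f=\int_{\R^d}\Delta^s_{A^{-1}h}f\;\cF a(h)\,{\rm d}h.
\end{equation}
As $\cF a$ decays rapidly, $\|F_a\|_p\le C(a,s)\Omega_s(f)$.

For $a=v_\lambda$, the term with $\nu=0$ is $f$ and the other terms lie in $\cT_\lambda$. So $E_\lambda(f)\le\|F_a\|_p$.

For $a(\xi)=\xi^\beta v_{2s}(\xi)$, we have $a(\nu\xi)=\nu^s\xi^\beta$ whenever $\xi\in\Pi$ and $0\le\nu\le s$. Since $\sum_\nu(-1)^\nu\binom s\nu\nu^s=(-1)^ss!$, it follows that $V_1F_a=(-1)^ss!\,\D^\beta V_1f$. This proves~(a).

(b) The functions
$$
a_+(\xi)=|\xi|^s\big(v(\xi)-v(2\xi)\big),\qquad a_-(\xi)=|\xi|^{-s}\big(v_\lambda(\xi/2)-v_\lambda(\xi)\big)
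$$
vanish near the origin and belong to $C_c^\infty(\R^d)$. By telescoping,
$$
|\xi|^sv(\xi)=\sum_{n=0}^\infty2^{-ns}a_+(2^n\xi),\qquad
1-v_\lambda(\xi)=|\xi|^s\sum_{n=0}^\infty2^{-ns}a_-(2^{-n}\xi).
$$
By~\eqref{mult}, these identities give $\||\D|^sV_1u\|_p\le C\|u\|_p$ and $\|u-V_\lambda u\|_p\le C\||\D|^su\|_p$. The operators $V_1$ and $V_\lambda$ are also bounded. Hence both $Y=|\D|^sV_1$ and $Y=I-V_\lambda$ satisfy
$$
\|Yf\|_p\le\|Y(f-u)\|_p+\|Yu\|_p\le C\big(\|f-u\|_p+\||\D|^su\|_p\big).
$$
Take the infimum over $u$ and use~\eqref{VP}.
\end{proof}

In~\cite{KP}, the multipliers in Theorems~\ref{t3} and~\ref{t4} are written as quotients. We state the same conditions with the denominators cleared.

\begin{theorem}\label{t2}
Let $s\in\N$ and $\delta\in(0,1/2)$. Suppose that
$$
\h\vp(k)\h{\w\vp}(k)=1+\sum_{[\beta]=s}\xi_k^\beta\,\Gamma_\beta(k)\quad\text{for }\xi_k\in\delta\Pi,
$$
where each $\{\Gamma_\beta(k)v_\delta(\xi_k)\}_k$ is a uniform multiplier. Then, for $f\in B_{\w\vp,p}$,
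$$
\|f-Qf\|_p\le C\big(\Omega_s(f)+K\w E_{\delta/2}(g)\big).
$$
If $\w\vp\in L_q$, then $\|f-Qf\|_p\le C(1+KL)\Omega_s(f)$ for all $f\in L_p$.
\end{theorem}

\begin{theorem}\label{t3}
Let $s>0$ and $\delta\in(0,1/2)$. Suppose that $\psi(k)v_\delta(\xi_k)=\Gamma(k)|\xi_k|^s$ for all $k\in\Z^d$, where $\Gamma$ is a uniform multiplier. Then, for $f\in B_{\w\vp,p}$,
$$
\|f-Qf\|_p\le C\big(\cK_s(f)+K\w E_{\delta/2}(g)\big).
$$
If $\w\vp\in L_q$, then $\|f-Qf\|_p\le C(1+KL)\cK_s(f)$ for all $f\in L_p$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t2} and~\ref{t3}]
Take $T=V_\delta f$ in~\eqref{up}. Then $\w\vp*(f-T)=g-V_\delta g$. Both $E_{\delta/2}(g)$ and $\cE_1(g)$ are at most $\cE_{\delta/2}(g)$, so~\eqref{VP} yields
\begin{equation}\label{up2}
\|f-Qf\|_p\le CE_{\delta/2}(f)+\|T-PT\|_p+CK\cE_{\delta/2}(g).
\end{equation}
Since $v_\delta=v_\delta v$, the Fourier coefficients of $T-PT$ are $\psi(k)v_\delta(\xi_k)\h{V_1f}(k)$. The hypotheses of the two theorems therefore give, respectively,
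$$
\|T-PT\|_p\le C\sum_{[\beta]=s}\|\D^\beta V_1f\|_p
\qquad\text{and}\qquad
\|T-PT\|_p\le C\||\D|^sV_1f\|_p.
$$
Bound the last term of~\eqref{up2} by~\eqref{one}, or by~\eqref{two} if $\w\vp\in L_q$. All four estimates now follow from Lemma~\ref{smooth} with $\lambda=\delta/2$.
\end{proof}

\subsubsection{Lower estimates and smooth symbols}

For the converse direction, we test the $K$-functional on a single function.

\begin{theorem}\label{t4}
Let $s>0$ and $\delta\in(0,1/2)$. Suppose that $|\xi_k|^sv_{1/\delta}(\xi_k)=\Theta(k)\psi(k)$ for all $k\in\Z^d$, where $\Theta$ is a uniform multiplier. Then, for $f\in B_{\w\vp,p}$,
\begin{equation}\label{low}
\cK_s(f)\le C\big(\|f-Qf\|_p+K\w E_1(g)\big).
\end{equation}
If $\w\vp\in L_q$, then $\cK_s(f)\le C(1+KL)\|f-Qf\|_p$ for all $f\in L_p$.
\end{theorem}

\begin{proof}
Let $u=V_{1/\delta}f$, and write $\Theta$ also for the multiplier operator. Since $V_{1/\delta}$ fixes $Pf\in\cT_1$, and by the hypothesis,
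$$
f-u=(I-V_{1/\delta})(f-Pf),\qquad |\D|^su=\Theta(f-Pf).
$$
Hence $\cK_s(f)\le C\|f-Pf\|_p$. Now~\eqref{QP} and~\eqref{one} give~\eqref{low}, and Corollary~\ref{cor} gives the second estimate.
\end{proof}

\begin{remark}
In~\cite[Theorem~4.4]{KP}, the remainder $K\w E_1(g)$ of~\eqref{low} is replaced by the larger quantity $E_{1/2}(f)+K\w E_{1/2}(g)$. The form~\eqref{low} appears in~\cite[Remark~4.1]{KP} only for $1<p<\infty$, with a sharp cut-off in the multiplier condition.
\end{remark}

The last theorem is the case of Theorem~\ref{t2} in which the Fourier coefficients come from smooth functions.

\begin{theorem}\label{t5}
Let $s\in\N$ and $\delta\in(0,1/2)$. Suppose that $\h\vp(k)=\Phi(\xi_k)$ and $\h{\w\vp}(k)=\w\Phi(\xi_k)$, where $\Phi$ and $\w\Phi$ do not depend on $j$, are of class $C^{s+d}$ on $(-\delta,\delta)^d$, and satisfy $\partial^\alpha(1-\Phi\w\Phi)(0)=0$ for $[\alpha]<s$. Then both conclusions of Theorem~\ref{t2} hold.
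\end{theorem}

\begin{proof}
By Taylor's formula, $\Phi\w\Phi=1+\sum_{[\beta]=s}\xi^\beta R_\beta$ on $(-\delta,\delta)^d$, where
$$
R_\beta(\xi)=\frac s{\beta!}\int_0^1(1-t)^{s-1}\big(\partial^\beta(\Phi\w\Phi)\big)(t\xi)\,{\rm d}t.
$$
The functions $R_\beta v_\delta$ are of class $C^d$ and have compact support. By~\eqref{mult}, Theorem~\ref{t2} applies with $\Gamma_\beta(k)=R_\beta(\xi_k)$.
\end{proof}

We finish with the two equivalences from the introduction of~\cite{KP}. Their kernels have a sharp cut-off, so here, and only here, we need M.~Riesz's theorem: for $1<p<\infty$, the partial sums of the Fourier series are uniformly bounded on $L_p(\T)$; see~\cite[Ch.~VII]{Z}.

\begin{example}
Let $d=1$, $M=2$, $1<p<\infty$, and $\sigma\in(0,1]$. Let $\w\vp$ be $N/\sigma$ times the characteristic function of $\sigma A^{-1}\Pi$. Then $L\le1/\sigma$ and $\h{\w\vp}(k)=b(\sigma\xi_k)$, where $b(\xi)=\sin(\pi\xi)/(\pi\xi)$. Denote by $S$ the Fourier projection onto $\cT_1$.

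1) Let $\h\vp(k)=1/b(\sigma\xi_k)$ for $\xi_k\in\Pi$. Then $P=S$. Also $K\le C$, by Riesz's theorem and~\eqref{mult} with $a=v_2/b(\sigma\,\cdot)$. Corollary~\ref{cor} gives
$$
\|f-Qf\|_p\asymp\|f-Sf\|_p\asymp E_1(f).
$$

2) Let $\vp$ be the Dirichlet kernel, that is, $\h\vp(k)=1$ for $\xi_k\in\Pi$. Then $K\le C$ and
$$
\|f-Qf\|_p\asymp\Omega_2(f).
$$
The upper estimate is Theorem~\ref{t5} with $s=2$. For the lower one, note that $\theta(\xi)=\xi^2v_2(\xi)/(1-b(\sigma\xi))$ belongs to $C_c^\infty(\R)$ and that
$$
f-Sf=(I-S)(f-Pf),\qquad \D^2Sf=\theta(\D)S(f-Pf).
$$
Thus $\Omega_2(f)\le4\|f-Sf\|_p+4\pi^2\|\D^2Sf\|_p\le C\|f-Pf\|_p$, and Corollary~\ref{cor} applies again.
\end{example}

\end{document}
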